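# A Lefschetz formula on the K-theory of the uniform Roe algebra for noncompact fixed-point sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochs's Lefschetz formula for noncompact fixed-point sets evaluates an index defined by a short-time limit. We show that this index factors through the K-theory of the equivariant uniform Roe C\*-algebra, provided the displacement of the isometry tends to infinity away from the fixed-point set in a Hilbert-space sense. No volume growth condition on the ambient manifold is needed, and the isometry may have infinite order. Consequences include a formula for the trace on the $L^2$-kernel, and an inequality between spectral gap and displacement that is sharp up to a universal constant. We also remove the orientation, compact-group and convergence hypotheses from Hochs's formula, under a uniformity condition on the fixed-point set. Counterexamples show that the original formula, and the original scalar curvature corollary, fail without conditions of this kind.

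## 1. Introduction

### 1.1 Setting

We use the setting of Hochs [H]. Let $M$ be a connected complete Riemannian manifold of dimension $n\ge1$. Let $S=S^+\oplus S^-$ be a Hermitian Clifford bundle with Clifford connection, grading $\gamma$ and self-adjoint Dirac operator $D$. Both $M$ and $S$ have bounded geometry. Let $\varphi$ be an isometry with an even unitary lift $\Phi$ to $S$ that commutes with $D$. Put
$$Y=M^\varphi,\qquad \rho(x)=d(x,\varphi x).$$
The function $\rho$ is $\varphi$-invariant and $2$-Lipschitz.

Let $U$ be a nonempty invariant open set with $\rho\ge\delta>0$ outside $U$. We decrease $\delta$ so that $\delta\le1$ and $U$ contains a ball of radius $\delta$. Let $M_j$ be increasing compact sets with union $M$, and put $U_j=U\cap M_j$ and $w_j=\operatorname{vol}U_j>0$. The exhaustion is assumed to be *$U$-regular*: for every $r>0$,
$$\Sigma_j(r)=\{x\in U_j: d(x,M\setminus M_j)<r\}\quad\text{has volume }o(w_j).\tag{1.1}$$

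For an even Schwartz function $\psi$, the kernel of $\psi(tD)$ defines the function
$$\ell_{\psi,t}(x)=\operatorname{tr}\big(\gamma\,\Phi\,\psi(tD)(\varphi^{-1}x,x)\big).$$
We write $\ell_t$ when $\psi(s)=e^{-s^2}$.

### 1.2 Previous results

Roe [R] proved the averaged index theorem for $\varphi=\mathrm{id}$. For general $\varphi$, the strongest averaged formula I know is that of Hochs. He chooses a linear functional $I$ on bounded densities such that $I(\alpha)$ is always a cluster point of $w_j^{-1}\int_{U_j}\alpha$. He defines an index using an algebra of paths of operators that become local as $t\downarrow0$. By [H, Proposition 5.10], it equals
$$\operatorname{index}^U_\Phi(D)=\lim_{t\downarrow0}I(\ell_t\,dx)$$
whenever this limit exists. His main theorem [H, Theorem 6.3] asserts that
$$\operatorname{index}^U_\Phi(D)=\lim_{j\to\infty}\frac1{w_j}\int_{Y\cap M_j}\operatorname{AS}_\Phi(D),\tag{1.2}$$
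where $\operatorname{AS}_\Phi(D)$ is the Atiyah–Segal–Singer integrand. It assumes that $\varphi$ preserves an orientation, that $\varphi$ and $\Phi$ lie in compact groups, and that the right side converges. It also asserts that the index is zero if $\inf\rho>0$.

Other results treat different situations.

- Hochs and Wang treat compact fixed-point sets [HW1], and Fredholm operators on manifolds with warped-product ends [HW2].
- Proper cocompact actions are treated in [WW, XY, PPST]. In that setting, the passage to a C\*-algebra and the resulting vanishing theorems commonly use polynomial growth of a conjugacy class, as in [XY, G].
- Bunke and Caputi [BC] prove a coarse Segal localisation theorem for finite groups, under conditions on the space. Fu, Wang and Yu [FWY] prove injectivity of equivariant coarse assembly for proper actions of discrete groups, under Hilbert embeddability and bounded distortion. For finite-order isometries these results overlap qualitatively with our vanishing theorem. They do not concern averaged invariants.
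- Kato, Kishimoto and Tsutaya [KKT] construct a topological Lefschetz class for maps of bounded displacement.

### 1.3 New results

Let $\mathcal Q=\ell^\infty/c_0$, with norm $\|[a_j]\|=\limsup|a_j|$. Taking values in $\mathcal Q$ avoids both the choice of $I$ and convergence assumptions.

We call $Y$ *uniformly isolated* if
$$\inf\{\rho(x):d(x,Y)\ge r\}>0\quad\text{for every }r>0.\tag{UI}$$
This holds if $\varphi$ has finite order, if $U$ is bounded, or if $\inf\rho>0$. It also holds if $U$ is a tubular neighbourhood of $Y$ of small constant radius (see §2). Put
$$Y_j=\{y\in Y:B(y,1)\subset M_j\}.$$

**Theorem A.** *For every isometry $\varphi$, the limit*
$$\operatorname{Lef}(D,\Phi)=\lim_{t\downarrow0}\Big[\frac1{w_j}\int_{U_j}\ell_{\psi,t}\Big]\in\mathcal Q$$
*exists, and it is the same for all even Schwartz $\psi$ with $\psi(0)=1$. If* (UI) *holds, then*
$$\operatorname{Lef}(D,\Phi)=\Big[\frac1{w_j}\int_{Y_j}\operatorname{AS}_\Phi(D)\Big].$$

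The local density $\operatorname{AS}_\Phi(D)$ is defined in §2 without orientation assumptions. Since $|I(\alpha)|\le\|[w_j^{-1}\int_{U_j}\alpha]\|$, Hochs's index always exists, and it is obtained by applying $I$ to $\operatorname{Lef}(D,\Phi)$.

Under (UI) the density is bounded. So $Y_j$ can be replaced by $Y\cap M_j$ whenever their difference has volume $o(w_j)$ in $Y$. Some margin is needed in general, because adding a compact piece of a lower-dimensional $Y$ to $M_j$ changes no $n$-dimensional volume.

Our main results show that this short-time quantity is a large-scale index. Let $\mathcal E$ be the algebra of bounded finite-propagation operators on $\mathcal H=L^2(M,S)$ that commute with $\Phi$. Let
$$\mathcal A_0=\{A\in\mathcal E:\ \sup_x\|1_{B(x,1)}A\|_1<\infty\},$$
where $\|\cdot\|_1$ is the trace norm. The operator-norm closure $\mathcal A$ of $\mathcal A_0$ is our equivariant uniform Roe algebra. The usual coarse index $\operatorname{Ind}D\in K_0(\mathcal A)$ is recalled in §3. It vanishes if $D$ is invertible.

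Put
$$Z=\{x:B(x,\delta/4)\subset U\},\qquad Z_R=\{x:d(x,Z)\le R\},\qquad \chi_R=1_{Z_R}.$$
The set $Z$ is nonempty and invariant, and $\{\rho\le\delta/2\}\subset Z\subset U$. Define the *Hilbert displacement at infinity* by
$$\Delta=\sup_h\ \sup_R\ \inf_{x\notin Z_R}\|h(\varphi x)-h(x)\|\in[0,\infty].$$
Here $h$ ranges over all $1$-Lipschitz maps from $M$ to a Hilbert space. No equivariance is required of $h$.

We have $\Delta=\infty$ if $U=M$. More importantly, **$\Delta=\infty$ whenever $M$ coarsely embeds in Hilbert space, $Y\neq\emptyset$, and $\rho(x)\to\infty$ as $d(x,Y)\to\infty$.** Indeed, a coarse embedding can be made Lipschitz by interpolating its values on a net with a uniform partition of unity, and then $1$-Lipschitz by scaling.

Lemma 3.1 extends the sets $U_j$ away from $Z$, along a nearest-point projection, to sets $F_j\subset M$. If $U$ is bounded, then $F_j=M$ for large $j$.

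**Theorem B.** *Suppose $\Delta=\infty$. There is a homomorphism $\mathcal L:K_0(\mathcal A)\to\mathcal Q$, independent of $D$, with the following properties.*

*(a) $\mathcal L(\operatorname{Ind}D)=\operatorname{Lef}(D,\Phi)$. In particular, under* (UI),
$$\mathcal L(\operatorname{Ind}D)=\Big[\frac1{w_j}\int_{Y_j}\operatorname{AS}_\Phi(D)\Big].$$

*(b) Let $\Pi\in\mathcal A$ be a projection such that $K\Pi=\Pi$ for some $K\in\mathcal A_0$, and $\|(1-\chi_R)\Pi\|\to0$ as $R\to\infty$. Then*
$$\mathcal L[\Pi]=\lim_{R\to\infty}\Big[\frac1{w_j}\operatorname{Tr}(1_{F_j}\chi_R\Pi\Phi)\Big].$$

**Theorem C.** *There is a universal constant $C$ with the following property. If $\operatorname{Lef}(D,\Phi)\ne0$ and $\operatorname{spec}D$ misses $(-\lambda,\lambda)$ for some $\lambda>0$, then*
$$\lambda\,\Delta\le C\,n.$$
*The linear dependence on $n$ is optimal.*

**Corollary D.** *Assume* (UI).

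*(1) Suppose that $\Delta=\infty$, that $0$ is not an accumulation point of $\operatorname{spec}D$, and that the projection $\Pi$ onto $\ker D$ satisfies $\|(1-\chi_R)\Pi\|\to0$. Then*
$$\lim_{R\to\infty}\Big[\frac1{w_j}\operatorname{Tr}(1_{F_j}\chi_R\gamma\Pi\Phi)\Big]=\Big[\frac1{w_j}\int_{Y_j}\operatorname{AS}_\Phi(D)\Big].$$
*In particular, if $\Delta=\infty$, $U$ is bounded and $D$ is Fredholm, then*
$$\operatorname{Tr}(\Phi|_{\ker D^+})-\operatorname{Tr}(\Phi|_{\ker D^-})=\int_Y\operatorname{AS}_\Phi(D).$$

*(2) Let $D$ be the spin Dirac operator of an even-dimensional spin manifold with $\inf\operatorname{scal}>0$. Then*
$$\lim_{j\to\infty}\frac1{w_j}\int_{Y_j}\operatorname{AS}_\Phi(D)=0\qquad\text{or}\qquad\Delta\le\frac{2Cn}{\sqrt{\inf\operatorname{scal}}}.$$

Section 7 shows that the hypotheses cannot be dropped. Without (UI), formula (1.2) can fail even under all the assumptions of [H]. Without a displacement condition, the scalar curvature obstruction [H, Corollary 6.10] fails. Finally, Theorem B fails if $\Delta=\infty$ is weakened to $\rho\to\infty$.

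**Method.** Without a growth condition, the integral defining the twisted trace $\operatorname{Tr}(A\Phi)$ need not converge away from $Z$. We move K-theory classes towards $Z$ by multiplying them by a slowly varying Bott idempotent. This combines Atiyah–Segal localisation [AS] with the Hilbert-space Bott elements of Higson–Kasparov–Trout [HKT] and Yu [Y]. Classically one then divides by $\det(1-g)$, which has no meaning in our infinite-dimensional representation. Instead, we realise the normalised twisted trace directly, as a bounded quasi-free functional on a non-self-adjoint Clifford algebra.

## 2. Proof of Theorem A

We use three standard consequences of bounded geometry.

First, for $0<t\le1$ and every $N$,
$$|\psi(tD)(x,y)|\le C_Nt^{-n}\big(1+d(x,y)/t\big)^{-N},\tag{2.1}$$
uniformly for $\psi$ in a bounded subset of Schwartz space. For $t=1$ this follows from unit propagation speed and uniform Sobolev estimates [CGT, R]. The general case follows by rescaling the metric, since the rescaled metrics have uniformly bounded geometry.

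Second, uniformly for $d(x,y)$ below a fixed small radius,
$$e^{-t^2D^2}(x,y)=(4\pi t^2)^{-n/2}e^{-d(x,y)^2/4t^2}\sum_{i=0}^nt^{2i}\Theta_i(x,y)+O(t),\tag{2.2}$$
and all covariant derivatives of the $\Theta_i$ are bounded. This is the parametrix construction of [BGV, Chapter 2], whose estimates are uniform in bounded geometry; compare [R, §2].

Third, uniform elliptic estimates and the Sobolev embedding give
$$\sup_x\|1_{B(x,1)}(1+D^2)^{-n}\|_1<\infty.\tag{2.3}$$

### Existence of the limit

Write $m(\psi,t)=[w_j^{-1}\int_{U_j}\ell_{\psi,t}]$. Suppose first that $\psi(0)=0$. Then $\psi(s)=s\eta(s)$ with $\eta$ odd and Schwartz, and $G=\gamma\Phi\eta(tD)$ anticommutes with $D$. For compactly supported smooth $f$, integration by parts gives
$$\operatorname{Tr}(fGD)=\operatorname{Tr}(DfG)=\operatorname{Tr}(c(df)G)-\operatorname{Tr}(fGD).$$
Hence
$$\int f\,\ell_{\psi,t}=\frac t2\int\operatorname{tr}\big(c(df)G(x,x)\big)\,dx.\tag{2.4}$$
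By approximation, this also holds for compactly supported Lipschitz $f$.

Take $f_j=\theta(\rho)\min\{1,d(\cdot,M\setminus M_j)\}$, where $\theta$ is a Lipschitz cutoff equal to $1$ on $[0,\delta/4]$ and to $0$ on $[\delta/2,\infty)$. The functions $1_{U_j}-f_j$ and $|df_j|$ are uniformly bounded. They vanish almost everywhere outside
$$\Sigma_j(1)\cup(U_j\cap\{\rho\ge\delta/4\}).$$
So (2.1) and (2.4) give
$$\Big|\int_{U_j}\ell_{\psi,t}\Big|\le Ct\,w_j+Ct^{-n}\operatorname{vol}\Sigma_j(1).$$
Thus $\|m(\psi,t)\|\le Ct$, uniformly over bounded sets of such $\psi$.

Now let $\psi(0)=1$. Applying the estimate to $\psi(s)-\psi(us)$ for $u\in[\frac12,1]$ gives $\|m(\psi,t)-m(\psi,ut)\|\le Ct$. Dyadic summation shows that $m(\psi,t)$ is Cauchy as $t\downarrow0$. Applying the estimate to the difference of two choices of $\psi$ shows that the limit does not depend on $\psi$.

### Geometry near $Y$

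For $y\in Y$ we have $\varphi(\exp_y\xi)=\exp_y(d\varphi\,\xi)$. Within the injectivity radius of $y$, the set $Y$ is therefore a single totally geodesic disc. On small balls, $d(x,\cdot)^2$ has positive definite Hessian, so its restriction to such a disc has at most one critical point, and that point is nondegenerate.

It follows that, for all $r_0$ below a bound depending only on the geometry, the normal exponential map identifies $\{|\xi|<2r_0\}$ with the $2r_0$-neighbourhood of $Y$, and $d(\exp_y\xi,Y)=|\xi|$. By the Jacobi equation, its Jacobian $\jmath(y,\xi)$ lies in $[\frac12,2]$ and has uniformly bounded $\xi$-derivatives. Since normal coordinates are uniformly bi-Lipschitz, we may also assume that
$$\tfrac12|(1-d\varphi)\xi|\le\rho(\exp_y\xi)\le2|(1-d\varphi)\xi|.$$
By linearity, a positive lower bound for $\rho$ on $\{|\xi|=r_0\}$ implies
$$\rho(\exp_y\xi)\ge c|\xi|\qquad(\xi\perp T_yY,\ |\xi|\le r_0),\tag{2.5}$$
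with $c>0$ independent of $y$. Thus (UI) implies (2.5). The same argument shows that (UI) holds when $U$ is the tube of radius $r_0$.

For bounded $U$, condition (UI) follows from compactness. If $\varphi^k=\mathrm{id}$ and $\rho(x)$ is small, the orbit of $x$ has a unique Riemannian centre of mass. This is a fixed point within $k\rho(x)$ of $x$, so (UI) holds in this case too.

### The fixed-point formula

Assume (UI), take $r_0<\delta/2$, and put
$$J_t(y)=\int_{\xi\perp T_yY,\ |\xi|<r_0}\ell_t(\exp_y\xi)\,\jmath(y,\xi)\,d\xi.$$
The connection on $S$ is determined by the commutators of $D^2$ with functions, so $\Phi$ preserves it. In normal coordinates and a radial frame at $y$, the map $\varphi$ is therefore linear and $\Phi$ is constant.

By (2.2), up to an error $O(t)$, the function $J_t(y)$ is a finite sum of terms
$$t^{2i-n}\int e^{-\rho(\exp_y\xi)^2/4t^2}u_{i,y}(\xi)\,d\xi.$$
All $\xi$-derivatives of $\rho(\exp_y\xi)^2$ and $u_{i,y}$ are bounded uniformly in $y$. Substitute $\xi=t\zeta$ and apply Taylor's theorem in $t$. By (2.5), the remainders are dominated by polynomials in $|\zeta|$ times $e^{-c^2|\zeta|^2/4}$. We obtain
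$$J_t(y)=\sum_{i=0}^nt^{-i}a_i(y)+O(t),\tag{2.6}$$
uniformly on $Y$, with bounded local coefficients $a_i$.

We define $\operatorname{AS}_\Phi(D)=a_0(y)\,dy$. In the classical oriented setting, this is the Atiyah–Segal–Singer integrand, by the local equivariant index theorem [BGV, Theorems 6.11 and 6.16].

The $r_0$-tube over $Y_j$ lies in $U_j$, so $\operatorname{vol}_YY_j=O(w_j)$. Any other point of $U_j$ either lies in $\Sigma_j(2)$ or is at distance at least $r_0$ from $Y$. At points of the second kind, $\ell_t=O(t)$ by (UI) and (2.1). Consequently
$$\Big[\frac1{w_j}\int_{U_j}\ell_t\Big]=\sum_{i=0}^nt^{-i}\Big[\frac1{w_j}\int_{Y_j}a_i\Big]+O(t)\quad\text{in }\mathcal Q.$$
The left side converges as $t\downarrow0$. So the coefficients with $i>0$ vanish, and the limit is the constant term. This proves Theorem A. ∎

## 3. Averaging sets and the coarse index

Partition $M$ into the Borel Voronoi *cells* $\Omega_i$ of a maximal $1$-separated set. The number of cells meeting a ball is bounded in terms of its radius. For $A\in\mathcal A_0$ put $|A|_1=\sup_i\|1_{\Omega_i}A\|_1$. Summing over nearby cells shows that $\mathcal A_0$ is a $*$-ideal in $\mathcal E$. So is
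$$\mathcal I_0=\{K\in\mathcal A_0:K=\chi_RK\chi_R\text{ for some }R\}.$$
Let $\partial_rF$ be the set of points within distance $r$ of both $F$ and its complement.

**Lemma 3.1.** *There are Borel sets $F_j\subset M$ such that, for all $R,r>0$:*

1. *the number of cells meeting $F_j\cap Z_R$ is $O(w_j)$;*
2. *the number of cells meeting $\partial_rF_j\cap Z_R$ is $o(w_j)$;*
3. *$\operatorname{vol}\big((F_j\,\triangle\, M_j)\cap Z\big)=o(w_j)$.*

*Proof.* Choose a maximal $\delta/2$-separated set $\Gamma\subset Z$ and a Borel nearest-point map $\pi:M\to\Gamma$. Then $d(x,\pi x)\le d(x,Z)+\delta/2$. Put
$$\Gamma_j=\{z\in\Gamma:B(z,\delta/4)\subset M_j\},\qquad F_j=\pi^{-1}(\Gamma_j).$$
The balls $B(z,\delta/4)$ with $z\in\Gamma_j$ are disjoint, lie in $U_j$, and have volumes bounded below. Hence $|\Gamma_j|=O(w_j)$, which gives (1).

By the same packing argument and (1.1), the set
$$\Gamma_j(s)=\{z\in\Gamma_j:d(z,M\setminus M_j)\le s\}$$
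has $o(w_j)$ elements for each $s$. A point of $\partial_rF_j\cap Z_R$ is within a distance depending only on $r,R$ of both $\Gamma_j$ and $\Gamma\setminus\Gamma_j$. It is therefore within bounded distance of $\Gamma_j(s)$ for some $s=s(r,R)$. This gives (2).

Finally, let $x\in Z$. If $x\in M_j\setminus F_j$, then $x\in\Sigma_j(1)$. If $x\in F_j\setminus M_j$, then $\pi x\in\Gamma_j(1)$. This gives (3). ∎

If $U$ is bounded, (1.1) forces $M_j$ to contain the $1$-neighbourhood of $U$ for large $j$. Then $F_j=M$, $Y_j=Y$ and $w_j=\operatorname{vol}U$.

Let $p_\pm=(1\pm\gamma)/2$ and $\widetilde{\mathcal A}=\mathcal A+\mathbb Cp_++\mathbb Cp_-$. This is a split extension of $\mathbb C^2$ by $\mathcal A$, so $K_0(\mathcal A)\subset K_0(\widetilde{\mathcal A})$.

Fix once and for all a real even Schwartz function $a$ with $a(0)=1$ and $\operatorname{supp}\hat a\subset[-\frac13,\frac13]$. Put $\eta_1(s)=a(s)(1-a(s)^2)/s$ and $\eta_2(s)=sa(s)$. With respect to $S^+\oplus S^-$, let
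$$P_t=\begin{pmatrix}a(tD)^2&\eta_1(tD)\\ \eta_2(tD)&1-a(tD)^2\end{pmatrix}=p_-+A_t .$$
This is the standard index idempotent [CM], and
$$\operatorname{Ind}D=[P_t]-[p_-].$$

The path $A_t$ is norm continuous for $t>0$, and $\|A_t\|$ has a universal bound. By the Paley–Wiener theorem, $A_t$ has propagation at most $t$. By (2.3), it lies in $\mathcal A_0$, and
$$|A_t|_1\le Ct^{-2n}\qquad(0<t\le1).\tag{3.1}$$

If $0$ is not an accumulation point of $\operatorname{spec}D$, then $A_t\to\Pi_+-\Pi_-$ in norm as $t\to\infty$, where $\Pi_\pm$ projects onto $\ker D^\pm$. In that case
$$\operatorname{Ind}D=[\Pi_+]-[\Pi_-].\tag{3.2}$$

## 4. A Bott idempotent and a twisted trace

### 4.1 Slowly varying equivariant maps

An *$\varepsilon$-field* consists of a separable real Hilbert space $V$, an orthogonal operator $g$ on $V$ with $\|(1-g)^{-1}\|\le2$, and a bounded $\varepsilon$-Lipschitz map $v:M\to V$ such that
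$$v(\varphi x)=gv(x),\qquad |v|\ge1\text{ outside some }Z_R.$$
Every $\varepsilon$-field satisfies
$$|v(x)|\le2|(1-g)v(x)|\le2\varepsilon\rho(x).\tag{4.1}$$

**Lemma 4.1.** *If $0<L<\Delta$, there is a $(3/L)$-field with $|v|\le2$.*

*Proof.* Choose a $1$-Lipschitz map $h$ with $\|h(\varphi x)-h(x)\|\ge L$ outside some $Z_R$. The Gaussian kernel
$$k_0(x,y)=\exp\big(-\|h(x)-h(y)\|^2/L^2\big)$$
is positive definite. Apply an invariant mean on $\mathbb Z$ to the function $m\mapsto k_0(\varphi^mx,\varphi^my)$. This gives a $\varphi$-invariant positive definite kernel $k$.

Write $k(x,y)=\langle\xi(x),\xi(y)\rangle$, where the unit vectors $\xi(x)$ span a real Hilbert space. The rule $g\xi(x)=\xi(\varphi x)$ defines an orthogonal operator. We have
$$|\xi(x)-\xi(y)|^2\le2d(x,y)^2/L^2.$$
Since $Z_R$ is invariant, we also have
$$|(1-g)\xi(x)|^2\ge2(1-e^{-1})>\tfrac54\qquad(x\notin Z_R).$$

Let $p$ be the spectral projection of $(1-g)^*(1-g)$ for $[\frac14,4]$, and let $V$ be its range. The projection commutes with $g$, and $\|(1-g)^{-1}\|\le2$ on $V$. Since $|(1-g)\xi|^2\le\frac14+4|p\xi|^2$, we get $|p\xi|\ge\frac12$ outside $Z_R$. Take $v=2p\xi$. ∎

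### 4.2 The coefficient algebra

Fix an $\varepsilon$-field and put $T=(1-g^{-1})^{-1}$. Then
$$\|T\|\le2,\qquad T+T^*=1,\qquad T+T^*g=0.$$
Let $\Lambda$ be the Hilbert exterior algebra of $V\otimes\mathbb C$. For an operator $x$ on $\Lambda$, let $\langle x\rangle$ be its expectation in the vacuum vector $1\in\Lambda^0$. For $u\in V$, let $\operatorname{ext}(u)$ denote exterior multiplication, and set
$$\kappa(u)=\operatorname{ext}(u)+\operatorname{ext}(2Tu)^*.$$
Then $\|\kappa(u)\|\le5|u|$ and $\kappa(u)^2=2\langle Tu,u\rangle=|u|^2$. Let $\alpha$ be conjugation by the unitary induced by $g$, so that $\alpha(\kappa(u))=\kappa(gu)$.

A linear combination of words in the $\kappa(u)$ is called even, or odd, if all its words have even, or odd, length. Let $\mathcal C$ be the unital algebra of $2\times2$ matrices with even diagonal entries and odd off-diagonal entries. It acts on $\mathcal F=\Lambda\oplus\Lambda$. For $x\in B(\mathcal F)$ define
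$$\omega(x)=\tfrac12\big(\langle x_{11}\rangle-\langle x_{22}\rangle\big).$$

**Lemma 4.2.** *For $x,y\in\mathcal C$, we have $\omega(xy)=\omega(y\,\alpha(x))$.*

*Proof.* Fix $u\in V$ and put $z=\operatorname{ext}(gu)+\operatorname{ext}(2Tu)^*$. For every $u'\in V$,
$$z\kappa(u')+\kappa(u')z=2\langle(T+T^*g)u,u'\rangle=0.$$
So $z$ anticommutes with every odd word $w$. Annihilation operators kill the vacuum, and hence
$$\langle\kappa(u)w\rangle=\langle zw\rangle=-\langle wz\rangle=-\langle w\kappa(gu)\rangle.$$
Moving one letter at a time gives $\langle ww'\rangle=\langle w'\alpha(w)\rangle$ for two even words, and $\langle ww'\rangle=-\langle w'\alpha(w)\rangle$ for two odd words. Apply these identities to the four terms of $\omega(xy)$. ∎

Fix a smooth function $\vartheta$ equal to $0$ on $[0,\frac12]$ and to $\pi$ on $[1,\infty)$. Define
$$b(u)=\frac12\begin{pmatrix}1+\cos\vartheta(|u|)&\sin\vartheta(|u|)\,\kappa(u/|u|)\\ \sin\vartheta(|u|)\,\kappa(u/|u|)&1-\cos\vartheta(|u|)\end{pmatrix}\in\mathcal C.$$
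This is an idempotent of norm at most $4$, and the map $b$ has a universal Lipschitz bound. It equals $b_0=\operatorname{diag}(1,0)$ for $|u|\le\frac12$, and $b_\infty=\operatorname{diag}(0,1)$ for $|u|\ge1$. Moreover,
$$\alpha(b(u))=b(gu),\qquad\omega(b_0-b_\infty)=1.$$

Let $\beta=b\circ v$, acting by multiplication on $\mathcal H\otimes\mathcal F$. By the definition of a field and (4.1),
$$\beta=b_\infty\text{ outside some }Z_R,\qquad\beta=b_0\text{ on }\{\rho\le1/(4\varepsilon)\}.\tag{4.2}$$
Operators on $\mathcal H$ act on $\mathcal H\otimes\mathcal F$ through the first factor.

**Lemma 4.3.** *For each $A\in\mathcal A$, we have $\|[A,\beta]\|\to0$ as $\varepsilon\to0$, uniformly over all $\varepsilon$-fields. There is also a universal constant $C_0$ such that $\|[A_t,\beta]\|\le C_0nt\varepsilon$ for all $t>0$.*

*Proof.* Suppose that $A$ has propagation at most $r$. The block $1_{\Omega_i}[A,\beta]1_{\Omega_k}$ vanishes unless the two cells are within distance $r$. Subtracting from $\beta$ its value at a point of $\Omega_i$ bounds the block by $C(r)\varepsilon\|A\|$. Each row and column has a bounded number of nonzero blocks, so $\|[A,\beta]\|\le C'(r)\varepsilon\|A\|$. The first claim follows by density.

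The Lipschitz function $\beta$ preserves the domain of $D$, and $[D,\beta]=\sum_{i=1}^nc(e_i)\otimes\partial_{e_i}\beta$ has norm at most $n\operatorname{Lip}\beta$. Duhamel's formula gives $\|[e^{isD},\beta]\|\le|s|\,n\operatorname{Lip}\beta$. Fourier inversion for the fixed functions $a^2,\eta_1,\eta_2$ gives the second claim. ∎

### 4.3 The trace

Let $\mathcal N\subset B(\mathcal H\otimes\mathcal F)$ be the weak\* closure of the algebraic tensor product $B(\mathcal H)\odot\mathcal C$. It is an $\alpha$-invariant algebra. It contains $\beta$, which is a bounded pointwise limit of simple $\mathcal C$-valued functions. The slice map
$$E=\mathrm{id}\otimes\omega:\mathcal N\to B(\mathcal H)$$
is half the difference of two compressions. So it is a contractive, weak\* continuous $B(\mathcal H)$-bimodule map.

**Lemma 4.4.** *Let $X,X'\in\mathcal N$, and let $K$ be trace class on $\mathcal H$. Then*
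$$\|E(XKX')\|_1\le\|X\|\,\|K\|_1\|X'\|,\qquad\operatorname{Tr}E(XKX')=\operatorname{Tr}\big(KE(X'\alpha(X))\big).$$

*Proof.* For every finite-rank operator $G$ on $\mathcal H$,
$$\operatorname{Tr}\big(G\,E(XKX')\big)=\operatorname{Tr}\big(K\,E(X'G\alpha(X))\big).$$
For elementary tensors $X,X'$, this is Lemma 4.2 together with cyclicity of $\operatorname{Tr}$. Both sides are separately weak\* continuous in $X$ and $X'$, so it holds in general.

The right side is bounded by $\|G\|\|X\|\|K\|_1\|X'\|$. Trace duality shows that $E(XKX')$ is trace class, with the stated bound. Letting $G$ increase to $1$ through finite-rank projections gives the identity. ∎

Let $\mathcal B$ be the algebra of finite-propagation $X\in\mathcal N$ satisfying $\Phi\,\alpha(X)=X\Phi$. It contains $\mathcal E$, $b_0$ and $b_\infty$. It contains $\beta$ because $\alpha(\beta(x))=\beta(\varphi x)$. Let $\mathcal J$ be the algebraic ideal of $\mathcal B$ generated by $\mathcal I_0$.

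**Lemma 4.5.** *The formula*
$$\tau(W)=\Big[\frac1{w_j}\operatorname{Tr}\big(1_{F_j}E(W)\Phi\big)\Big]$$
*defines a linear map $\mathcal J\to\mathcal Q$ with $\tau(XW)=\tau(WX)$ for all $X\in\mathcal B$. If $K\in\mathcal I_0$ is supported in $Z_R$, then*
$$\|\tau(XKX')\|\le C_R|K|_1\|X\|\|X'\|\qquad(X,X'\in\mathcal B).\tag{4.3}$$

*Proof.* Let $r$ exceed the propagation of $X$. Then
$$1_{F_j}XK=X1_{F_j}K+[1_{F_j},X]\,1_{\partial_rF_j}K.$$
Lemma 3.1 gives $\|1_{F_j}K\|_1\le C_R|K|_1w_j$ and $\|1_{\partial_rF_j}K\|_1=o(w_j)$. By Lemma 4.4, the traces defining $\tau(XKX')$ exist, and the second term contributes zero in $\mathcal Q$. The same lemma and the relation $\Phi\alpha(X)=X\Phi$ give
$$\tau(XKX')=\Big[\frac1{w_j}\operatorname{Tr}\big(1_{F_j}K\,E(X'X)\,\Phi\big)\Big].$$
Both (4.3) and the trace property follow. ∎

## 5. Construction of $\mathcal L$

### 5.1 Evaluating almost idempotents

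Extend $\tau$ to matrices using the matrix trace. Consider the algebra
$$\mathcal D=\{(X,X')\in M_k(\mathcal B)^2:X-X'\in M_k(\mathcal J)\}$$
with the maximum of the two operator norms. Put $\hat\tau(X,X')=\tau(X-X')$. This is a trace on $\mathcal D$, because
$$[X,W]-[X',W']=[X-X',W]+[X',W-W'].$$
Call an element $x$ of the norm closure $\overline{\mathcal D}$ an *almost idempotent* if $\|x-x^2\|<\frac14$.

We use the standard polynomials for lifting idempotents (compare [CQ]):
$$q_N(s)=c_N\int_0^s(u-u^2)^N\,du,\qquad c_N=(2N+1)\binom{2N}N.$$
They satisfy $q_N(0)=0$, $q_N(1)=1$ and $q_0(s)=s$. Differentiation shows that
$$q_N(s)-q_{N-1}(s)=\binom{2N}N\big(s-\tfrac12\big)(s-s^2)^N.\tag{5.1}$$

**Lemma 5.1.** *For every almost idempotent $x\in\mathcal D$, the limit*
$$\operatorname{ch}(x)=\lim_{N\to\infty}\hat\tau(q_N(x))$$
*exists. It extends uniquely to a locally constant function on the almost idempotents of $\overline{\mathcal D}$. This function is additive under direct sums.*

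*Proof.* For $x=(X,X')\in\mathcal D$, let $\nu(x)$ be the supremum of $\|\tau(G(X-X')G')\|$ over contractions $G,G'\in M_k(\mathcal B)$. By (4.3), this is a finite seminorm. Telescoping a difference of products gives
$$\|\hat\tau(x_1\cdots x_m)\|\le\sum_i\nu(x_i)\prod_{l\ne i}\|x_l\|.$$
If $\|x-x^2\|\le\theta$, with $0<\theta<\frac14$, it follows that
$$\|\hat\tau(y(x-x^2)^N)\|\le C_{x,y,\theta}\,N\theta^{N}\qquad(y\in\mathcal D,\ N\ge1).\tag{5.2}$$
Since $\binom{2N}N\le4^N$, equation (5.1) gives convergence.

Let $x_s=x+sy$, for $0\le s\le1$, be a segment of almost idempotents in $\mathcal D$. The estimate (5.2) is uniform along it. The function $s\mapsto\hat\tau(q_N(x_s))$ is a polynomial. By the trace property, its derivative is
$$c_N\,\hat\tau\big(y(x_s-x_s^2)^N\big),$$
which tends to zero uniformly. So $\operatorname{ch}$ is constant on the segment.

Every almost idempotent of $\overline{\mathcal D}$ is the centre of a ball of almost idempotents. The intersection of this ball with $\mathcal D$ is nonempty and convex, so $\operatorname{ch}$ is constant there. This defines the extension. Additivity is immediate. ∎

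### 5.2 The homomorphism

Let $P\in M_k(\widetilde{\mathcal A})$ be an idempotent. Write $P=P^0+A$, with $P^0\in M_k(\mathbb Cp_++\mathbb Cp_-)$ and $A\in M_k(\mathcal A)$. Given a field $v$, put
$$x_v(P)=\big(P^0+A\beta,\ P^0+Ab_\infty\big).$$
For $A'\in M_k(\mathcal A_0)$, equation (4.2) gives
$$A'(\beta-b_\infty)=(A'\chi_R)(\beta-b_\infty)\in M_k(\mathcal J).$$
Hence $x_v(P)\in\overline{\mathcal D}$. The idempotent $P^0$ commutes with $\beta$, and $P^0A+AP^0+A^2=A$. Therefore
$$x_v(P)^2-x_v(P)=\big(A[\beta,A]\beta,\ 0\big).\tag{5.3}$$

Assume now that $\Delta=\infty$. By Lemma 4.1, there are $\varepsilon$-fields for every $\varepsilon>0$. By Lemma 4.3, we can choose $\varepsilon$ so that $x_v(P)$ is an almost idempotent for every $2\varepsilon$-field. For an $\varepsilon$-field $v$, define
$$\mathcal L[P]=\operatorname{ch}(x_v(P)).$$

This does not depend on $v$. Indeed, let $v'$ be another $\varepsilon$-field. In $V\oplus V'$, the linear paths from $(v,0)$ to $(v,v')$ and from $(v,v')$ to $(0,v')$ consist of $2\varepsilon$-fields. They give norm-continuous paths of almost idempotents, along which $\operatorname{ch}$ is constant.

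It remains to compare $v$ with $(v,0)$. The space $\mathcal F$ for $V$ is a subspace of the one for $V\oplus V'$. It contains both vacuum vectors and is invariant under $b_\infty$ and all $b(u,0)$. So $E$ takes the same value in the two constructions on every polynomial in $\beta$, $b_\infty$ and operators on $\mathcal H$. Replacing $A$ by a close approximant in $M_k(\mathcal A_0)$ shows that the two values of $\operatorname{ch}$ agree.

For a continuous path of idempotents, one $\varepsilon$ works along the whole path, by compactness. Thus $\mathcal L$ is homotopy invariant. It is additive, so it defines a homomorphism on $K_0(\widetilde{\mathcal A})$. We restrict it to $K_0(\mathcal A)$.

## 6. Proofs of the main results

The following proposition does not assume $\Delta=\infty$.

**Proposition 6.1.** *There is a universal constant $c_*>0$ with the following property. For every $\varepsilon$-field $v$ and every $0<t\le c_*/(n\varepsilon)$, the element $x_v(P_t)$ is an almost idempotent, and*
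$$\operatorname{ch}(x_v(P_t))=\operatorname{Lef}(D,\Phi).$$

*Proof.* Put $e_t=p_-+A_t\beta$. By (5.3) and Lemma 4.3, a universal choice of $c_*$ ensures that $\|e_t-e_t^2\|\le\frac18$ on the stated interval. By Lemma 5.1, $\operatorname{ch}(x_v(P_t))$ is constant there. We compute it by letting $t\downarrow0$ with $v$ fixed.

The element $x_v(P_t)$ lies in $\mathcal D$, and its second component is an idempotent. So (5.1) gives
$$\operatorname{ch}(x_v(P_t))=\tau\big(A_t(\beta-b_\infty)\big)+\sum_{N\ge1}\binom{2N}N\tau(W_N),\tag{6.1}$$
where $W_N=(e_t-e_t^2)^N(e_t-\frac12)$. Put $\sigma=1/(4\varepsilon)$, and assume that $t<\min\{\sigma/8,\delta/2\}$.

*The first term.* We have $E(A_t(\beta-b_\infty))=A_tf$, where $f=\omega(\beta-b_\infty)$. The function $f$ is bounded and invariant. By (4.2), it is supported in some $Z_R$ and equals $1$ on $\{\rho\le\sigma\}$.

The odd part of $A_t$ has zero fibre trace, and its even part is $\gamma a(tD)^2$. The first term is therefore
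$$\Big[\frac1{w_j}\int_{F_j}f\,\ell_{a^2,t}\Big].$$
The bounded function $\ell_{a^2,t}$ is supported in $\{\rho\le t\}$, which lies in $Z$ and on which $f=1$. By Lemma 3.1(3), the term equals $[w_j^{-1}\int_{U_j}\ell_{a^2,t}]$. By Theorem A, this tends to $\operatorname{Lef}(D,\Phi)$.

*The terms with $(2N+1)t<\sigma/4$.* We have
$$e_t-e_t^2=-A_t[\beta-b_0,A_t]\beta.$$
Since $\rho$ is $2$-Lipschitz and $t<\sigma/8$, equation (4.2) shows that $1_{\{\rho\le\sigma/2\}}W_N=0$.

Partition $\{\rho>\sigma/2\}$ into countably many Borel sets $O$ of diameter at most $\sigma/4$. Then $d(O,\varphi O)\ge\sigma/4$, whereas $E(W_N)$ has propagation at most $(2N+1)t$. Hence
$$1_OE(W_N)\Phi1_O=1_OE(W_N)1_{\varphi O}\Phi=0.$$
All diagonal blocks of the trace-class operator $1_{F_j}E(W_N)\Phi$ vanish, and so $\tau(W_N)=0$.

*The remaining terms.* Since $\beta-b_\infty$ is supported in $Z_R$ and $t<1$, we also have
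$$e_t-e_t^2=-(A_t\chi_{R+1})[\beta,A_t]\beta.$$
Use this for one factor of $W_N$. Estimates (4.3) and (3.1) give $\|\tau(W_N)\|\le Ct^{-2n}8^{-N}$, with $C$ independent of $t$ and $N$. The sum in (6.1) is therefore bounded by
$$Ct^{-2n}\sum_{2N+1\ge\sigma/(4t)}2^{-N},$$
which tends to zero as $t\downarrow0$. ∎

**Proof of Theorem B(a).** Take $t=1$ and $\varepsilon$ small in Proposition 6.1. This gives $\mathcal L[P_1]=\operatorname{Lef}(D,\Phi)$. Also $\mathcal L[p_-]=\operatorname{ch}(p_-,p_-)=0$. ∎

**Proof of Theorem B(b).** For $K_1\in\mathcal I_0$ and $G$ in the norm closure $\overline{\mathcal E}$, put
$$\tau_0(K_1G)=\big[w_j^{-1}\operatorname{Tr}(1_{F_j}K_1G\Phi)\big].$$
This is norm continuous in $G$. For $G\in\mathcal E$, it equals $\tau(K_1G(b_0-b_\infty))$. Lemma 4.5 and continuity give
$$\tau_0(K_1G_1K_2G_2)=\tau_0(K_2G_2K_1G_1)\qquad(K_i\in\mathcal I_0,\ G_i\in\overline{\mathcal E}).\tag{6.2}$$

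Since $\chi_R\Pi\chi_R\to\Pi$, there is a self-adjoint $A\in\mathcal I_0$ with $\|A-\Pi\|<10^{-3}$. Say that $A$ is supported in $Z_s$. Take an $\varepsilon$-field with $|v|\le2$ and multiply it by $\min\{1,\varepsilon\,d(\cdot,Z_s)\}$. The result is a $3\varepsilon$-field for which $A\beta=Ab_0$.

For small $\varepsilon$, the segment from $x_v(\Pi)$ to $(Ab_0,Ab_\infty)$ consists of almost idempotents. Hence
$$\mathcal L[\Pi]=\lim_{N\to\infty}\tau_0(q_N(A)).$$
On $\operatorname{spec}A$, the polynomials $q_N(u)/u$ converge uniformly to the function $r$ that equals $0$ near $0$ and $1/u$ near $1$. Thus $\mathcal L[\Pi]=\tau_0(\Pi')$, where $\Pi'=Ar(A)$.

The projection $\Pi'$ is at distance less than $1$ from $\Pi$. Choose $W\in\mathcal A$ with $W^*W=\Pi'$ and $WW^*=\Pi$. Since $W=\Pi W$, we have $KW=W$, and $\chi_RW\to W$ in norm. By (6.2),
$$\tau_0(\chi_R\Pi)=\tau_0\big((\chi_RK)\,W\,A\,r(A)W^*\big)=\tau_0\big(A\,r(A)W^*\chi_RW\big).$$
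The last expression tends to $\tau_0(\Pi')$ as $R\to\infty$. ∎

**Proof of Theorem C.** The functions $a^2,\eta_1,\eta_2$ vanish at infinity. So there is a universal $c^*$ such that $\|A_t\|\le1/100$ at $t=c^*/\lambda$.

Suppose that $\lambda\Delta>3nc^*/c_*$. Lemma 4.1, with $L=3nc^*/(c_*\lambda)$, gives an $\varepsilon$-field with $t=c_*/(n\varepsilon)$. By Proposition 6.1, $\operatorname{ch}(x_v(P_t))=\operatorname{Lef}(D,\Phi)$.

Since $\|\beta\|\le4$, the path
$$(p_-+sA_t\beta,\ p_-+sA_tb_\infty),\qquad0\le s\le1,$$
consists of almost idempotents. It joins $x_v(P_t)$ to $(p_-,p_-)$. Hence $\operatorname{Lef}(D,\Phi)=0$, a contradiction. We may therefore take $C=3c^*/c_*$. Optimality is shown in Example 7.1. ∎

**Proof of Corollary D.** For (1), combine (3.2) with Theorem B. Part (b) applies because $a(D)\in\mathcal A_0$ and $a(D)\Pi_\pm=\Pi_\pm$. If $D$ is Fredholm, then $\Pi$ has finite rank, so $\|(1-\chi_R)\Pi\|\to0$ automatically.

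For (2), the Lichnerowicz formula gives $D^2\ge\frac14\inf\operatorname{scal}$. Apply Theorems A and C. ∎

## 7. Sharpness

### Example 7.1. Bounded displacement

Let $n\ge4$ be even. Give $\mathbb R^n$ the torpedo-type metric $dr^2+f(r)^2g_{S^{n-1}}$, with $f=\tanh$. It is complete and has bounded geometry. Its scalar curvature is
$$4(n-1)(1-f^2)+(n-1)(n-2)(2-f^2)\ge(n-1)(n-2).$$
Let $\varphi=-\mathrm{id}$, lifted to the spinor bundle. Let $U$ and the $M_j$ be balls about the origin. There is one fixed point, and its contribution has modulus $2^{-n/2}$ [AB]. So the fixed-point averages converge to a nonzero number.

This contradicts [H, Corollary 6.10], which asserts that the limit is zero under uniformly positive scalar curvature. The step that fails is [H, Proposition 4.13]. The path $D^{-1}e^{-t^2D^2}$ converges to the nonlocal operator $D^{-1}$, so it is not asymptotically local.

The map $h(r,u)=f(r)u\in\mathbb R^n$ is $1$-Lipschitz, which gives $\Delta\ge2$. The Lichnerowicz formula allows $\lambda=(n-2)/2$. Thus $\lambda\Delta\ge n-2$. The bounds in Theorem C and Corollary D(2) are therefore optimal up to the value of $C$.

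### Example 7.2. Failure of (1.2) without (UI)

For $k\ge1$, let the circle act on a copy $N_k$ of $\mathbb{CP}^2$ with homogeneous weights $(0,1,k+1)$. Its three fixed points have tangent weights
$$(1,k+1),\qquad(-1,k),\qquad(-k-1,-k).$$
Form the equivariant oriented connected sum $M=N_1\#N_2\#\cdots$. Here the first fixed point of $N_k$ is joined to the second fixed point of $N_{k+1}$, using the map $(z,w)\mapsto(\bar z,w)$.

On all the twice-punctured blocks, use one metric that is invariant under the full two-torus and is a round cylinder near both ends. Cap off the first block invariantly. Then $M$ has bounded geometry and an isometric circle action. Scale the metric so that all fixed points are at distance greater than $1$ from the block boundaries.

Let $D$ be the signature operator, let $U=M$, and let $\varphi$ be the element $e^{2i\theta}$ of the circle, with $\theta=\pi(1+\sqrt5)/2$. A fixed point with weights $(p,q)$ contributes $-\cot(p\theta)\cot(q\theta)$ [AB]. Using the identity
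$$1+\cot u\cot u'=\cot(u'-u)(\cot u-\cot u'),$$
we find that the first $m$ blocks contribute
$$\cot^2\theta-\sum_{k=1}^m\cot(k\theta)\cot((k+1)\theta)=m+\cot\theta\,\cot((m+1)\theta).\tag{7.1}$$

Let $f_j$ be the Fibonacci number of index $2j$. Binet's formula gives
$$f_j\theta\equiv-\pi\Big(\frac{1+\sqrt5}2\Big)^{-2j}\pmod\pi,\qquad\frac{\cot(f_j\theta)}{f_j}\longrightarrow-\frac{\sqrt5}\pi.$$
Consider two regular exhaustions, by the first $m=f_j$ blocks and by the first $m=f_j-1$ blocks. After division by $m$, the quantity (7.1) tends to $1$ for the first, and to $1-\sqrt5\cot\theta/\pi\ne1$ for the second. So the right side of (1.2) converges in both cases, to different values.

The two exhaustions differ by a single block. The two averages of any bounded density therefore differ by $o(1)$. Hence they have the same associated functionals $I$, and the same left side in (1.2).

Thus (1.2) fails for at least one of them, although all hypotheses of [H, Theorem 6.3(b)] hold. Here $Y_j=Y\cap M_j$, so (UI) cannot be omitted from Theorem A either. The estimate that fails is the uniformity asserted in [H, Proposition 6.1(b)].

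### Example 7.3. Metric displacement is not enough

We use an expander projection, as in [HLS]. Let $G_k$ be the Cayley graph of $SL_2(\mathbb Z/3^k)$ with generators
$$\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
These matrices generate a free subgroup of finite index in $SL_2(\mathbb Z)$. By Selberg's theorem, the graph Laplacians have a uniform spectral gap [L].

Join each vertex of $G_{k+1}$ to its image in $G_k$. This gives a connected graph $X$ of bounded degree, with the free involution $x\mapsto-x$.

The displacement of this involution is proper. Indeed, a path of length $l<k$ from $x\in G_k$ to $-x$ projects to $G_{k-l}$. It yields a word of length at most $l$ that is congruent to $-1$ modulo $3^{k-l}$. For fixed $l$ this is impossible when $k$ is large, because the free subgroup does not contain $-1$.

Equivariantly replace vertices by punctured spheres and edges by tubes. We obtain a surface $M$ of bounded geometry with a free isometric involution, for which $\rho$ is proper. Take $S=\Lambda^*T^*M\otimes\mathbb C$ and a bounded invariant $U$. Embed $\ell^2(X)$ equivariantly in $\mathcal H$ using bump functions.

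Let $\xi_k$ be the constant unit vector on $G_k$, and let $p_k$ be the projection onto it. By the spectral gap, $p=\sum_kp_k$ is a continuous function of the direct sum of the graph Laplacians on $\ell^2(X)$. So $p\in\mathcal A$.

Normalised pullback along the $27$-to-one maps $G_{k+1}\to G_k$ defines an operator $W\in\mathcal A_0$ with $W\xi_k=\xi_{k+1}$. The partial isometry $Wp$ shows that $p\sim p-p_1$. Hence $[p_1]=0$ in $K_0(\mathcal A)$.

However, $p_1\in\mathcal I_0$ and $\operatorname{Tr}(p_1\Phi)=1$. So no homomorphism on $K_0(\mathcal A)$ can satisfy Theorem B(b) on this manifold.
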